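\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Hilbert function spaces and the domains of Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
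We determine which Hilbert spaces of functions are domains of Dirichlet forms. A Hilbert space that is densely and continuously embedded in $L_2$ is the domain of a strongly local Dirichlet form if and only if, up to an $L_2$-term, the squared norm of a function is comparable to the sum of the squared norms of its truncations between consecutive integers. No metric, topology or exact contraction property is assumed. The space is the domain of some Dirichlet form if and only if the normal contractions between Euclidean spaces of all dimensions operate with a common bound. Here neither dimension can be kept bounded. We construct a translation invariant space on the circle, between $H^1$ and all $H^s$ with $s<1$, which is not a Dirichlet space, although it has equivalent Hilbert norms for which all real valued normal contractions, in any number of variables, operate with a bound arbitrarily close to one.

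\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article asks how to recognize that a given Hilbert space $\Hs$ of real valued functions is the domain of a Dirichlet form. Consider for instance the Sobolev space $H^1(\R^n)$ with an arbitrary equivalent Hilbert norm. Typically this norm is not local, and normal contractions increase it. But the space carries the form
\[\E(u)=\int_{\R^n}|\nabla u|^2dx,\]
and with it energy measures, a chain rule and a diffusion process. We would like to find properties of a function space, unaffected by a change to an equivalent norm, which are necessary and sufficient for the existence of such a form.

Our starting point is the work of Hinz \cite{Hinz}, who proposes to regard the space of functions of finite energy as the primary object of the theory, ahead of any metric, topology or reference measure. He shows that under mild conditions a sup-norm-closable form on which normal contractions operate has energy measures on the Gelfand spectrum, and that it becomes a Dirichlet form for an energy dominant measure. This continues work of Allain \cite{Allain}, Andersson \cite{And75} and Mokobodzki \cite{Mo95}; see also Schmidt \cite{Schmidt}. As in the original theory of Beurling and Deny \cite{BD59}, the contraction property is assumed with constant exactly one, so it is a property of the form and not of the space. The exact constant is essential to these arguments, which obtain signs, such as $\E(u^+,u^-)\leq 0$, from a cancellation. With any larger constant the signs are lost. The question which function spaces can occur is therefore not addressed by this theory.

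Sufficient conditions of a geometric nature are known. Kusuoka and Zhou \cite{KZ} work on self-similar sets, Cheeger \cite{Cheeger} assumes volume doubling and a Poincar\'e inequality, and in \cite{KuSt, ARB, BPY} energies are constructed as limits of nonlocal functionals on metric measure spaces. In all these cases the space is defined through increments or slopes, and the Markov property is inherited from this description. We are not aware of an earlier characterization for an abstract Hilbert function space.

We give three results. The first, Theorem \ref{T:complete}, says that $\Hs$ is the domain of a Dirichlet form exactly if the normal contractions $\R^k\to\R^l$ operate with a bound independent of $k$ and $l$. Its proof is a short duality argument, of a kind familiar from \cite{LP, LLR}. The substance of the article lies in the other two results, which decide whether contractions in fewer variables suffice.

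For diffusions one variable is enough. By Theorem \ref{T:local}, $\Hs$ is the domain of a strongly local Dirichlet form if and only if
\[\|u\|_{\Hs}^2\asymp\|u\|_2^2+\sum_{k\in\Z}\|T_k(u)\|_{\Hs}^2,\]
where $T_k(u)$ is the part of $u$ between the levels $k$ and $k+1$. One half of this estimate underlies Maz'ya's truncation method, cf. \cite{Mazya, BCLS}. The two halves together turn out to force the whole first order calculus of a diffusion.

In the nonlocal case the answer is opposite. Theorem \ref{T:counter} provides a space of H\"older continuous functions on the circle that is not the domain of any Dirichlet form. Yet for any $r$ and $\varepsilon$ it has an equivalent Hilbert norm for which all normal contractions $\R^k\to\R^l$ with $\min(k,l)\leq r$ operate with bound $1+\varepsilon$. In particular, the Beurling--Deny criterion is unstable: an almost Markovian form need not be comparable to a Markovian one. Theorems \ref{T:complete} and \ref{T:counter} resemble the theorem of Paulsen \cite{Paulsen} and the counterexample of Pisier \cite{Pisier} in the similarity problem for Hilbert space contractions, although the proofs are unrelated.

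Several ideas in the proofs are borrowed. Cutting a function into thin slices is a device of \cite{Allain} that is also used in \cite{Hinz}. Related decompositions enter Sasaya's construction \cite{Sasaya} of energy measures for $p$-energy forms that are exactly local and contractive. We obtain measures from slices by the unitarization argument of Sz.-Nagy and Dixmier \cite{Dixmier}; they are analogs of defect measures in the sense of \cite{Gerard}. To make them quadratic we follow Kwapie\'n's characterization of Hilbert space \cite{Kwapien}. That expander graphs obstruct embeddings into Hilbert space is an observation of Linial, London and Rabinovich \cite{LLR} and, for coarse embeddings, of Gromov. The new point in the counterexample is Proposition \ref{P:log}, which shows that contractions of bounded rank cannot detect this obstruction.

The article is organized in the following way. Section \ref{S:main} contains definitions and results, and Section \ref{S:complete} the proof of Theorem \ref{T:complete}. In Section \ref{S:defect} we construct measures on the Gelfand spectrum, and in Section \ref{S:energy} we replace them by bilinear energy measures. Theorem \ref{T:local} and its corollaries are proved in Section \ref{S:local}. Section \ref{S:tori} provides almost Markovian forms on tori, which in Section \ref{S:circle} are transferred to the circle.

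\section{Definitions and main results}\label{S:main}

By a \emph{form} $(\E,\D)$ we mean a nonnegative definite symmetric bilinear form on a vector space $\D$ of real valued functions on a set $X$, or of classes of such functions modulo a measure. We write $\E(u)=\E(u,u)$, and $\E(U)=\sum_j\E(u_j)$ for a finite family $U=(u_j)_j$. Complex valued functions are regarded as $\R^2$-valued. Two forms on $\D$ are \emph{equivalent} if each is bounded by a multiple of the other. A \emph{normal contraction} is a map $F:\R^k\to\R^l$ with $F(0)=0$ that is $1$-Lipschitz for the Euclidean norms. We call it \emph{scalar} if $k=l=1$.

\begin{definition}
For $r=1,2,\dots$ let $c_r(\E)$ be the least $C\in[0,+\infty]$ such that
\[F(U)\in\D^l\quad\text{and}\quad\E(F(U))\leq C\,\E(U),\qquad U\in\D^k,\]
for all $k,l$ with $\min(k,l)\leq r$ and all normal contractions $F:\R^k\to\R^l$. It is $+\infty$ if no finite $C$ has this property. We set $c_\infty(\E):=\sup_r c_r(\E)$.
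\end{definition}

Already $c_1(\E)$ controls real valued contractions in any number of variables. The condition $c_\infty(\E)\leq1$ is the Euclidean case of the generalized contraction property of \cite{KS}.

\begin{definition}
Let $(X,m)$ be a $\sigma$-finite measure space. A \emph{Hilbert function space} over $(X,m)$ is a real Hilbert space $\Hs$ which is a dense subspace of $L_2(X,m)$, the inclusion being continuous.
\end{definition}

These are the domains of the densely defined closed forms on $L_2(X,m)$. By the closed graph theorem the set $\Hs$ determines its norm up to equivalence. A \emph{Dirichlet form} is a densely defined closed form $(\Q,\Hs)$ such that $F(u)\in\Hs$ and $\Q(F(u))\leq\Q(u)$ for all $u\in\Hs$ and all scalar normal contractions $F$.

\begin{theorem}\label{T:complete}
Let $(\E,\D)$ be a form and $1\leq C<+\infty$. Then $c_\infty(\E)\leq C$ if and only if there is a form $(\Q,\D)$ with $\E\leq\Q\leq C\E$ and $c_\infty(\Q)\leq1$. A Hilbert function space $\Hs$ is the domain of a Dirichlet form if and only if $c_\infty(\|\cdot\|_{\Hs}^2)<+\infty$.
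\end{theorem}

We call a Dirichlet form $(\Q,\Hs)$ \emph{strongly local} if it is local in the sense of Bouleau and Hirsch, that is, if
\begin{equation}\label{E:local}
\Q(F(u)-F(0),G(u)-G(0))=0
\end{equation}
for all $u\in\Hs$ and all $F,G\in C_c^\infty(\R)$ with disjoint supports. By \cite[Section I.5.1]{BH91} this holds if and only if $\Q(u,v)=0$ whenever $(u+a)v=0$ for some $a\in\R$. For an interval $I\subset\R$ set
\[T_I(x):=\int_0^x\mathbf{1}_I(t)\,dt,\qquad\text{and write}\quad T_k:=T_{(k,k+1)},\quad k\in\Z.\]
Then $u=\sum_kT_k(u)$ for any function $u$. The next theorem is our main positive result.

\begin{theorem}\label{T:local}
For a Hilbert function space $\Hs$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Hs$ is the domain of a strongly local Dirichlet form.
\item[(ii)] All $T_k$ map $\Hs$ into itself, and there is a constant $C\geq1$ such that
\begin{equation}\label{E:trunc}
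C^{-1}\|u\|_{\Hs}^2\leq\|u\|_2^2+\sum_{k\in\Z}\|T_k(u)\|_{\Hs}^2\leq C\|u\|_{\Hs}^2,\qquad u\in\Hs.
\end{equation}
\item[(iii)] There is a constant $C$ such that all scalar normal contractions $F$ map $\Hs$ into itself with $\|F(u)\|_{\Hs}\leq C\|u\|_{\Hs}$, and for any $u\in\Hs$ and $\delta>0$ one of them satisfies $|F|\leq\delta$ and $\|u\|_{\Hs}\leq C(\|u\|_2+\|F(u)\|_{\Hs})$.
\end{enumerate}
In case (ii) the form $\Q$ can be chosen such that $\Q+\|\cdot\|_2^2$ is equivalent to $\|\cdot\|_{\Hs}^2$ with constants depending only on $C$.
\end{theorem}

\begin{remark}
Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. If $\Hs\cap C_c(X)$ is dense both in $\Hs$ and in $C_c(X)$, then the form in (i) is regular. In this case (\ref{E:trunc}) produces an $m$-symmetric diffusion on $X$, \cite{FOT94}.
\end{remark}

The proof does not depend on the reference measure. As in \cite{Hinz}, a form $(\E,\D)$ on a space of bounded functions is called \emph{sup-norm-closable} if $\E(u_n)\to0$ for each $\E$-Cauchy sequence $(u_n)_n$ that tends to zero uniformly.

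\begin{corollary}\label{C:supnorm}
Let $\D$ be a vector space of bounded functions that is stable under scalar normal contractions. Let $(\E,\D)$ be a sup-norm-closable form such that $C^{-1}\E(u)\leq\sum_k\E(T_k(u))\leq C\E(u)$ for all $u\in\D$. Then $\E$ is equivalent to a sup-norm-closable form $\Q$ with $\Q(F(u))\leq\Q(u)$ for all scalar normal contractions $F$. Its Lagrangian is given by
\[2\Q(uh,u)-\Q(u^2,h)=2\int h\,d\Gamma(u),\qquad u,h\in\D,\]
with Radon measures $\Gamma(u)$ on the Gelfand spectrum of $\D+\R\mathbf{1}$ that obey the chain rule (\ref{E:chain}).
\end{corollary}

A second consequence concerns the Sobolev space $W^{1,2}(X,d,m)$ of a complete separable metric space with a Borel measure that is finite on bounded sets. Its norm is $(\|u\|_2^2+\||Du|\|_2^2)^{1/2}$, where $|Du|$ is the minimal weak upper gradient, cf. \cite{Gigli}.

\begin{corollary}\label{C:Sobolev}
The Banach space $W^{1,2}(X,d,m)$ is linearly isomorphic to a Hilbert space if and only if it is the domain of a strongly local Dirichlet form with a carr\'e du champ that is $m$-a.e. comparable to $|Du|^2$, uniformly in $u$.
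\end{corollary}

Our last result shows that Theorem \ref{T:local} has no nonlocal counterpart, and that in Theorem \ref{T:complete} neither $k$ nor $l$ can be kept bounded. We write $\T=\R/2\pi\Z$.

\begin{theorem}\label{T:counter}
There is an even function $\psi:\Z\to[0,+\infty)$ such that the space
\[\Hs=\Big\{u\in L_2(\T):\sum_{k\in\Z}(1+\psi(k))|\hat u(k)|^2<+\infty\Big\}\]
has the following properties:
\begin{enumerate}
\item[(i)] $H^1(\T)\subset\Hs\subset H^s(\T)$ for all $s<1$.
\item[(ii)] For any $r\geq1$ and $\varepsilon>0$ there is an equivalent translation invariant Hilbert norm $\|\cdot\|$ on $\Hs$ with $c_r(\|\cdot\|^2)\leq1+\varepsilon$.
\item[(iii)] There is no finite Borel measure $m$ of full support on $\T$ for which $\Hs\subset C(\T)$ is the domain of a Dirichlet form on $L_2(\T,m)$.
\end{enumerate}
\end{theorem}

The same phenomenon occurs for matrices.

\begin{corollary}\label{C:finite}
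For any $r,C\geq1$ and $\varepsilon>0$ there are a finite set $Y$ and a form $\E$ on $\R^Y$ with $\E(\mathbf{1})=0$ and $c_r(\E)\leq1+\varepsilon$ such that no Dirichlet form $\Q$ on $\R^Y$ satisfies $\E\leq\Q\leq C\E$.
\end{corollary}

\section{Contractions in arbitrarily many variables}\label{S:complete}

In this section we prove Theorem \ref{T:complete}. The separation argument is needed again for measure valued forms, so we formulate it for a Dedekind complete vector lattice $M$. The Hahn--Banach--Kantorovich theorem states that any sublinear map from a real vector space into $M$ dominates a linear map, see \cite[Chapter 1]{AB}.

\begin{lemma}\label{L:HB}
Let $\D$ be a real vector space, $S$ the span of $\{u\otimes u:u\in\D\}$ in $\D\otimes\D$, and $\mathcal{N}\subset S$ a convex cone containing $0$. Let $\nu:\D\to M^+$ be a map and $C>0$. Assume that for all finite sums with $s_i,t_j\geq0$,
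\[\sum_is_i\,u_i\otimes u_i-\sum_jt_j\,v_j\otimes v_j\in\mathcal{N}\quad\text{implies}\quad\sum_jt_j\nu(v_j)\leq C\sum_is_i\nu(u_i).\]
Then there is a linear map $\Gamma:S\to M$, nonnegative on $\mathcal{N}$, with $\nu(u)\leq\Gamma(u\otimes u)\leq C\nu(u)$ for all $u\in\D$.
\end{lemma}

\begin{proof}
For $\sigma\in S$ let $R(\sigma)$ be the set of all $C\sum_is_i\nu(u_i)-\sum_jt_j\nu(v_j)$, where $s_i,t_j\geq0$ and
\[\sum_is_i\,u_i\otimes u_i-\sum_jt_j\,v_j\otimes v_j-\sigma\in\mathcal{N}.\]
These sets are nonempty, $R(\sigma)+R(\sigma')\subset R(\sigma+\sigma')$, and $R(\lambda\sigma)=\lambda R(\sigma)$ for $\lambda>0$. By hypothesis $0\in R(0)\subset M^+$. Hence $R(\sigma)$ is bounded below by the negative of any element of $R(-\sigma)$, and $p(\sigma):=\inf R(\sigma)$ defines a sublinear map. Let $\Gamma\leq p$ be linear. The claims follow from $p(u\otimes u)\leq C\nu(u)$, $p(-u\otimes u)\leq-\nu(u)$, and $p(-\sigma)\leq0$ for $\sigma\in\mathcal{N}$.
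\end{proof}

By Kirszbraun's theorem a $1$-Lipschitz map from a subset of $\R^k$ into $\R^l$ has a $1$-Lipschitz extension to $\R^k$. Therefore two finite families of functions satisfy $V=F(U)$ for some normal contraction $F$ if and only if
\begin{equation}\label{E:Kirszbraun}
|V(x)|\leq|U(x)|\quad\text{and}\quad|V(x)-V(y)|\leq|U(x)-U(y)|\qquad\text{for all }x,y.
\end{equation}

We prove Theorem \ref{T:complete}.

\begin{proof}
If $\Q$ exists, then $\E(F(U))\leq\Q(F(U))\leq\Q(U)\leq C\E(U)$. Conversely, assume $c_\infty(\E)\leq C$. Write $[U]:=\sum_ju_j\otimes u_j$ and let $\mathcal{N}$ be the set of all tensors $[U]-[F(U)]$, where $F$ is a normal contraction. Concatenating and rescaling families shows that $\mathcal{N}$ is a convex cone. Whether (\ref{E:Kirszbraun}) holds depends only on the tensor $[U]-[V]$, as we see by testing it with $\delta_x\otimes\delta_x$ and $(\delta_x-\delta_y)\otimes(\delta_x-\delta_y)$. (For classes of functions, choose representatives linearly on the finite dimensional space involved and discard a null set.) Hence $[U]-[V]\in\mathcal{N}$ implies $V=F(U)$ for some normal contraction $F$, and so $\E(V)\leq C\E(U)$. Lemma \ref{L:HB} with $M=\R$ and $\nu=\E$ gives the form $\Q(u):=\Gamma(u\otimes u)$.

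If $\E=\|\cdot\|_{\Hs}^2$, then $\Q$ is closed on $L_2(X,m)$ and therefore a Dirichlet form with domain $\Hs$. It remains to recall the known fact that $c_\infty(\Q)\leq1$ for any Dirichlet form $\Q$; then the same holds for $\Q+\|\cdot\|_2^2$, which is equivalent to $\|\cdot\|_{\Hs}^2$. Let $(P_t)_t$ be the sub-Markovian semigroup of $\Q$. For $u=\sum_i\alpha_i\mathbf{1}_{A_i}$ with disjoint sets $A_i$ of finite measure,
\[\langle u-P_tu,u\rangle=\sum_{i<j}a_{ij}(\alpha_i-\alpha_j)^2+\sum_ib_i\alpha_i^2,\]
where $a_{ij}=\langle P_t\mathbf{1}_{A_i},\mathbf{1}_{A_j}\rangle\geq0$ and $b_i=m(A_i)-\sum_ja_{ij}\geq0$. By approximation the forms $t^{-1}\langle u-P_tu,u\rangle$ have $c_\infty\leq1$ on $L_2(X,m)$. As $t\downarrow0$ they increase to $\Q$ on its domain and to $+\infty$ elsewhere.
\end{proof}

\section{Defect measures on the Gelfand spectrum}\label{S:defect}

In this section and the next, $\D$ is a vector space of bounded functions on $X$ (not classes) that is stable under scalar normal contractions, and $\E$ is a form on $\D$. We fix a measure $m$ on $X$, possibly zero, for which all members of $\D$ are square integrable.

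A sequence $(F_n)_n$ of finite families $F_n=(F_{n,i})_i$ of functions on $\R$ is called \emph{small} if
\[F_{n,i}(0)=0,\qquad\sum_i|F_{n,i}(x)-F_{n,i}(y)|\leq|x-y|,\qquad\lim_n\sum_i\|F_{n,i}\|_{\sup}^2=0.\]
We assume that for some $\kappa\geq1$ the following conditions hold:
\begin{enumerate}
\item[(A1)] $\E(F(u))\leq\kappa^2\E(u)$ for all $u\in\D$ and all scalar normal contractions $F$.
\item[(A2)] For any $u\in\D$ there is a small sequence $(F_n)_n$ such that
\[\E(u)\leq\kappa^2\Big(\int u^2dm+\liminf_n\E(F_n(u))\Big).\]
\end{enumerate}
The symbols $\lesssim$ and $\asymp$ stand for inequalities up to constants that depend only on $\kappa$.

The main example of a small sequence is the following. For $\tau\in\R$ let $\mathcal{I}_n^\tau$ be the collection of intervals $(\tau+k2^{-n},\tau+(k+1)2^{-n})$, $k\in\Z$. Given $u$ with $\|u\|_{\sup}<L$, we retain only those $I\in\mathcal{I}_n^\tau$ that meet $[-L,L]$; for the others $T_I(u)=0$. There are $O(2^n)$ of them and $|T_I|\leq2^{-n}$. So the families $(T_I)_{I\in\mathcal{I}_n^\tau}$ form a small sequence.

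Set $\A:=\D+\R\mathbf{1}$. If $\mathbf{1}\notin\D$, extend $\E$ by $\E(u+c):=\E(u)$. Since $F(u+c)-F(c)$ is a normal contraction of $u$, the space $\A$ is stable under Lipschitz functions and (A1) holds on $\A$. Applying (A1) to $\sum_i\pm F_i$ and averaging over the signs gives
\begin{equation}\label{E:signs}
\sum_i\E(F_i(u))\leq\kappa^2\lambda^2\E(u)\quad\text{if }F_i(0)=0\text{ and }\sum_i|F_i(x)-F_i(y)|\leq\lambda|x-y|.
\end{equation}
Further, $\E(u^2)^{1/2}\leq2\kappa\|u\|_{\sup}\E(u)^{1/2}$. By polarization $\A$ is an algebra and $\D$ is an ideal in $\A$. Normalizing $u$ and $v$ in $4uv=(u+v)^2-(u-v)^2$ we obtain
\begin{equation}\label{E:product}
\E(uv)^{1/2}\leq2\kappa\big(\|u\|_{\sup}\E(v)^{1/2}+\|v\|_{\sup}\E(u)^{1/2}\big),\qquad u,v\in\A.
\end{equation}

Let $K$ be the Gelfand spectrum of the unital $C^\ast$-algebra generated by $\A$. It is a compact Hausdorff space, and we identify $\A$ with a dense subalgebra of $C(K)$. This identification commutes with composition by continuous functions. By density and Lipschitz stability, for any compact subset $A$ of an open set $O\subset K$ there is a \emph{cut-off function} $\chi\in\A$, with $0\leq\chi\leq1$, $\chi=1$ near $A$ and support in $O$. We also fix a free ultrafilter $\omega$ on $\mathbb{N}$.

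\begin{lemma}\label{L:defect}
For any $u\in\A$ and any small sequence $(F_n)_n$ there is a finite Radon measure $\mu$ on $K$ such that
\[\lim_{n\to\omega}\E(hF_n(u))\asymp\int_Kh^2d\mu,\qquad h\in\A.\]
\end{lemma}

We call $\mu$ a \emph{defect measure} of $(F_n(u))_n$.

\begin{proof}
By (\ref{E:signs}) and (\ref{E:product}) the limit $B(h,h'):=\lim_{n\to\omega}\sum_i\E(hF_{n,i}(u),h'F_{n,i}(u))$ is finite, so it defines a form on $\A$. Apply (\ref{E:product}) to the factors $g\in\A$ and $hF_{n,i}(u)$ and take the $\ell_2$-norm in $i$. The term containing $\E(g)$ tends to zero because the sequence is small. Thus
\[B(gh)\leq4\kappa^2\|g\|_{\sup}^2B(h).\]
In particular $B$ is uniformly continuous on bounded sets and extends to a nonnegative Hermitian form on $C(K,\mathbb{C})$. There the same estimate holds with $16\kappa^2$ in place of $4\kappa^2$.

The unimodular functions $z\in C(K,\mathbb{C})$ form an abelian group, which has an invariant mean. Let $B'(h,h')$ be the mean of $z\mapsto B(zh,zh')$. Then $B'\asymp B$, and $B'(zh,h')=B'(h,\bar zh')$ for unimodular $z$. These functions span $C(K,\mathbb{C})$, so the last identity holds for all $z$. Consequently $B'(h,h)=B'(|h|^2,\mathbf{1})$. The functional $g\mapsto B'(g,\mathbf{1})$ is therefore positive, and we let $\mu$ be its representing measure.
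\end{proof}

The next lemma compares different defect measures and shows that they are local.

\begin{lemma}\label{L:compare}
Let $u,w\in\A$ and suppose that $u=G(w)$ on an open set $O\subset K$, where $G:\R\to\R$ is $\lambda$-Lipschitz. Let $\mu$ be a defect measure of $(F_n(u))_n$ for some small sequence, and let $\nu$ be a defect measure of $((T_I(w))_{I\in\mathcal{I}_n^\tau})_n$ for some $\tau$. Then $\mu\lesssim\lambda^2\nu$ on $O$.
\end{lemma}

\begin{proof}
We first show that if $v\in\A$ and $u=G_1(v)$ on an open set $O_1$, with $G_1$ being $\lambda$-Lipschitz, then
\begin{equation}\label{E:mass}
\mu(O_1)\lesssim\lambda^2\E(v).
\end{equation}
Set $\widetilde F_n:=F_n\circ G_1-F_n(G_1(0))$. For a cut-off function $h$ supported in $O_1$ we have
\[hF_n(u)=h\widetilde F_n(v)+hF_n(G_1(0)).\]
The energy of the last term tends to zero, while $\E(h\widetilde F_n(v))^{1/2}\leq2\kappa^2\lambda\E(v)^{1/2}+o(1)$ by (\ref{E:product}) and (\ref{E:signs}). Hence $\int h^2d\mu\lesssim\lambda^2\E(v)$, and (\ref{E:mass}) follows by inner regularity.

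Now let $A\subset O$ be compact, and let $\chi$ be a cut-off function that equals one on an open set $O'$ with $A\subset O'\subset O$. Fix $n$. For two adjacent intervals $I,I'\in\mathcal{I}_n^\tau$ let $J$ be their union together with their common endpoint. On the open set $O'\cap\{w\in J\}$ the function $w$ differs from $v:=\chi T_I(w)+\chi T_{I'}(w)$ by a constant, so (\ref{E:mass}) applies. These open sets cover $A$, and each $I$ is used twice. Therefore
\[\mu(A)\lesssim\lambda^2\sum_{I\in\mathcal{I}_n^\tau}\E(\chi T_I(w)).\]
Letting $n\to\omega$ gives $\mu(A)\lesssim\lambda^2\int\chi^2d\nu$. The regularity of $\nu$ and $\mu$ completes the proof.
\end{proof}

For each $u\in\A$ choose a defect measure $\nu_u$ of $((T_I(u))_{I\in\mathcal{I}_n^0})_n$.

\begin{corollary}\label{C:nu}\mbox{}
\begin{enumerate}
\item[(i)] If $u=G(w)$ on an open set $O$ and $G$ is $\lambda$-Lipschitz, then $\nu_u\lesssim\lambda^2\nu_w$ on $O$. In particular $\nu_{\lambda u}\asymp\lambda^2\nu_u$, and $\nu_u\asymp\nu_w$ on any open set on which $u-w$ is constant.
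\item[(ii)] For all $u,h\in\A$ and $\tau\in\R$ we have $\lim_{n\to\omega}\sum_{I\in\mathcal{I}_n^\tau}\E(hT_I(u))\asymp\int h^2d\nu_u$.
\item[(iii)] We have $\nu_u(K)\lesssim\E(u)$ for $u\in\A$, and $\E(u)\lesssim\nu_u(K)+\int u^2dm$ for $u\in\D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (i) and (ii) follow from Lemma \ref{L:compare}; for (ii) use it in both directions with $G$ the identity. The first estimate in (iii) is due to (\ref{E:signs}). For the second, let $\mu$ be a defect measure of the sequence in (A2). Then $\liminf_n\E(F_n(u))\lesssim\mu(K)\lesssim\nu_u(K)$.
\end{proof}

\section{Energy measures and the chain rule}\label{S:energy}

So far nothing relates $\nu_{u+v}$ to $\nu_u$ and $\nu_v$. In this section we show that $u\mapsto\nu_u$ is comparable to a quadratic map. The idea is to fold the given functions at random, which makes them small without changing the average of their measures. The symbol $\Ex$ denotes expectation.

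\begin{proposition}\label{P:type}
For all $k$ and $u_1,\dots,u_k\in\A$ we have
\[\Ex\,\nu_{\varepsilon_1u_1+\dots+\varepsilon_ku_k}\asymp\sum_{j=1}^k\nu_{u_j},\]
where the $\varepsilon_j$ are independent uniform signs. The constants do not depend on $k$.
\end{proposition}

\begin{proof}
By Corollary \ref{C:nu} (i) we may subtract constants and assume $u_j\in\D$. Denote the left-hand side by $\bar\nu$. A finite measure charges only countably many level sets of a function. So we can choose $\tau$ such that $\bar\nu$ and all $\nu_{u_j}$ vanish on
\[Z:=\bigcup_j\{u_j-\tau\text{ is a dyadic rational}\}.\]
With independent uniform signs $\varepsilon_{j,I}$ put
\[W_n:=\sum_{j=1}^k\sum_{I\in\mathcal{I}_n^\tau}\varepsilon_{j,I}T_I(u_j)\in\D.\]
Since $\E$ is quadratic, $\Ex\,\E(hW_n)=\sum_{j,I}\E(hT_I(u_j))$. By Corollary \ref{C:nu} (ii) therefore
\begin{equation}\label{E:random}
\lim_{n\to\omega}\Ex\,\E(hW_n)\asymp\sum_j\int h^2d\nu_{u_j},\qquad h\in\A.
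\end{equation}
The sets $\{u_1\in I_1,\dots,u_k\in I_k\}$ with $I_j\in\mathcal{I}_n^\tau$ are open and disjoint, and they cover $K\setminus Z$. On such a set $W_n-\sum_j\varepsilon_{j,I_j}u_j$ is constant. Corollary \ref{C:nu} (i) yields
\begin{equation}\label{E:cells}
\Ex\,\nu_{W_n}\asymp\bar\nu\quad\text{on }K\setminus Z.
\end{equation}

We prove the upper bound. Let $A$ be compact and $\chi$ a cut-off function equal to one near $A$. By (\ref{E:cells}) and Corollary \ref{C:nu} (i) and (iii),
\[\bar\nu(A)\lesssim\Ex\,\nu_{W_n}(A)\lesssim\Ex\,\nu_{\chi W_n}(A)\lesssim\Ex\,\E(\chi W_n).\]
Now (\ref{E:random}) and regularity give $\bar\nu\lesssim\sum_j\nu_{u_j}$.

The case $k=2$ shows that $\nu_{u+v}\lesssim\nu_u+\nu_v$ for all $u,v\in\A$. This has two consequences. First, $W_n$ is a finite sum of Lipschitz functions of the individual $u_j$, so $\nu_{W_n}(Z)=0$ and (\ref{E:cells}) holds on all of $K$. Second,
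\begin{equation}\label{E:Leibniz}
\nu_{uv}\lesssim v^2\nu_u+u^2\nu_v,\qquad u,v\in\A.
\end{equation}
Indeed, for $\alpha,\beta>0$ we have $4uv=\alpha\beta\big((\frac u\alpha+\frac v\beta)^2-(\frac u\alpha-\frac v\beta)^2\big)$, and the square is $4$-Lipschitz on $[-2,2]$. Hence $\nu_{uv}\lesssim\beta^2\nu_u+\alpha^2\nu_v$ on the open set $\{|u|<\alpha,\,|v|<\beta\}$. Given $\eta>0$, partition $K$ according to the dyadic sizes of $|u|+\eta$ and $|v|+\eta$. This gives $\nu_{uv}\lesssim(|v|+\eta)^2\nu_u+(|u|+\eta)^2\nu_v$, and we let $\eta\to0$.

We prove the lower bound. Let $h\in\A$. Then $hW_n\in\D$, and by Corollary \ref{C:nu} (iii), (\ref{E:Leibniz}) and (\ref{E:cells}),
\[\Ex\,\E(hW_n)\lesssim\int_Kh^2d\bar\nu+\int_K\Ex W_n^2\,d\nu_h+\|h\|_{\sup}^2\int_X\Ex W_n^2\,dm.\]
We have $\Ex W_n^2=\sum_{j,I}T_I(u_j)^2\leq\sum_j\min(u_j^2,2^{-n}|u_j|)$. So the last two integrals tend to zero by dominated convergence. Together with (\ref{E:random}) this shows $\sum_j\nu_{u_j}\lesssim\bar\nu$.
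\end{proof}

The proof of the next lemma is Kwapie\'n's argument \cite{Kwapien}. It uses the Aoki--Rolewicz theorem, see \cite[Chapter 1]{KPR}: an absolutely homogeneous functional $P\geq0$ with $P(u+v)\leq C(P(u)+P(v))$ is comparable to an absolutely homogeneous functional whose $\rho$-th power is subadditive. Both $\rho\in(0,1]$ and the comparison constants depend only on $C$.

\begin{lemma}\label{L:Kwapien}
If $\sum_is_i\,u_i\otimes u_i=\sum_jt_j\,v_j\otimes v_j$ with $s_i,t_j\geq0$, then $\sum_is_i\nu_{u_i}\asymp\sum_jt_j\nu_{v_j}$.
\end{lemma}

\begin{proof}
By Corollary \ref{C:nu} (i) we may assume $s_i=t_j=1$. Fix a Borel set $A\subset K$. Applying the Aoki--Rolewicz theorem to $u\mapsto\sup_{\lambda\neq0}|\lambda|^{-1}\nu_{\lambda u}(A)^{1/2}$, we obtain an absolutely homogeneous $P$ such that $P^\rho$ is subadditive and $P(u)^2\asymp\nu_u(A)$. On a finite dimensional space $P$ is continuous and of at most linear growth.

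Apply Proposition \ref{P:type} to the family that contains $N$ copies of each $N^{-1/2}u_i$, and let $N\to\infty$. Normalized sums of signs have bounded fourth moments, so the central limit theorem gives
\[\Ex\,P\Big(\sum_ig_iu_i\Big)^2\asymp\sum_iP(u_i)^2\]
with independent standard Gaussians $g_i$. The same holds for the $v_j$. The Gaussian vectors $\sum_ig_iu_i$ and $\sum_jg_jv_j$ have the same covariance tensor and hence the same law.
\end{proof}

\begin{theorem}\label{T:Gamma}
Assume (A1) and (A2). There is a symmetric bilinear map $\Gamma$ from $\D\times\D$ into the finite signed Radon measures on $K$ such that $\Gamma(u):=\Gamma(u,u)\asymp\nu_u$, and
\begin{equation}\label{E:chain}
\Gamma(F(u),v)=F'(u)\,\Gamma(u,v)
\end{equation}
for all $u,v\in\D$ and all $F\in C^1(\R)$ with $F(0)=0$. The form $\Q(u,v):=\Gamma(u,v)(K)$ satisfies
\begin{equation}\label{E:equivalent}
\Q(u)\lesssim\E(u)\lesssim\Q(u)+\int u^2dm,\qquad u\in\D.
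\end{equation}
\end{theorem}

\begin{proof}
The finite signed Radon measures on $K$ form a Dedekind complete vector lattice. By Lemma \ref{L:Kwapien} we may apply Lemma \ref{L:HB} with $\mathcal{N}=\{0\}$, and this provides $\Gamma$. The estimates (\ref{E:equivalent}) follow from Corollary \ref{C:nu} (iii).

Let $I$ be a bounded open interval, $c\in\R$ and $\lambda:=\sup_I|F'-c|$. By Corollary \ref{C:nu} (i) we have $\Gamma(F(u)-cu)\lesssim\lambda^2\Gamma(u)$ on $\{u\in I\}$. For Borel sets $A\subset\{u\in I\}$ the Cauchy--Schwarz inequality gives
\[|\Gamma(F(u),v)(A)-c\,\Gamma(u,v)(A)|\lesssim\lambda\,\big(\Gamma(u)(A)+\Gamma(v)(A)\big).\]
Cover the range of $u$ by short intervals $I$, and for each let $c$ be a value of $F'$ on $I$. Sum the last estimate over a subordinate partition of a given Borel set. As the lengths tend to zero we obtain (\ref{E:chain}).
\end{proof}

\section{Truncations and strongly local Dirichlet forms}\label{S:local}

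We prove Theorem \ref{T:local}.

\begin{proof}
Assume (i), with the form $\Q$. For $j\neq k$ one of the functions $T_j(u)$, $T_k(u)$ is constant on the set where the other is nonzero, so they are $\Q$-orthogonal. By the Markov property $\sum_k\Q(T_k(u))\leq\Q(u)$. Since $\Q$ is closed, each series $\sum_k\pm T_k(u)$ converges in $\Hs$. Therefore
\[\Q(u)=\sum_k\Q(T_k(u))=\Q\Big(\sum_k(-1)^kT_k(u)\Big)=\Q(\dist(u,2\Z)).\]
Moreover, $\sum_k\|T_k(u)\|_2^2\leq\|u\|_2^2$, and $\Q+\|\cdot\|_2^2$ is equivalent to $\|\cdot\|_{\Hs}^2$. This gives (ii). After rescaling it also gives (iii), with $F(x)=\dist(x,2\delta\Z)$.

For the converse implications let $\D$ be the space of bounded measurable functions whose classes are in $\Hs$, and let $\E=\|\cdot\|_{\Hs}^2$. Clearly (iii) implies (A1) and (A2). We check that (ii) does so too. Let $S\subset\Z$ be finite, $u\in\Hs$ and $v:=\sum_{k\in S}T_k(u)$. Up to relabeling and zero terms, the functions $T_j(v)$ are exactly the functions $T_k(u)$, $k\in S$. Since $|v|\leq|u|$, two applications of (\ref{E:trunc}) give $\|v\|_{\Hs}\leq C\|u\|_{\Hs}$. By convexity
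\[\Big\|\sum_{k\in S}a_kT_k(u)\Big\|_{\Hs}\leq2C\|u\|_{\Hs}\qquad\text{whenever }|a_k|\leq1.\]
After rescaling, $\|F(u)\|_{\Hs}\leq2C\|u\|_{\Hs}$ for any piecewise linear scalar normal contraction with nodes in $2^{-n}\Z$ and compactly supported derivative. Any scalar normal contraction $F$ is a locally uniform limit of such functions $F_n$, and $F_n(u)\to F(u)$ in $L_2(X,m)$. By weak compactness $F(u)\in\Hs$, with the same bound. This proves (A1). Condition (A2) follows by applying (\ref{E:trunc}) to $2^nu$.

In either case Theorem \ref{T:Gamma} now provides a form $\Q$ on $\D$. By (\ref{E:equivalent}) it depends only on $m$-classes. For $u\in\Hs$ the functions $T_{(-L,L)}(u)$ are bounded in $\Hs$ and converge to $u$ in $L_2(X,m)$ as $L\to\infty$, hence weakly in $\Hs$. So the subspace $\D$ is dense in $\Hs$, and $\Q$ extends to $\Hs$ by continuity. By (\ref{E:equivalent}) the form $\Q+\|\cdot\|_2^2$ is equivalent to $\|\cdot\|_{\Hs}^2$, in case (ii) with constants depending only on $C$. In particular $(\Q,\Hs)$ is closed.

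For $u\in\D$ and a scalar normal contraction $F$ of class $C^1$, formula (\ref{E:chain}) gives
\[\Q(F(u))=\int_KF'(u)^2d\Gamma(u)\leq\Q(u).\]
By the $L_2$-lower semicontinuity of closed forms this inequality extends to all $u\in\Hs$ and all scalar normal contractions. Thus $\Q$ is a Dirichlet form. In (\ref{E:local}) we may replace $u$ by $T_{(-L,L)}(u)$ for large $L$, and then the left-hand side equals $\int F'(u)G'(u)\,d\Gamma(u)=0$.
\end{proof}

Next we prove Corollary \ref{C:supnorm}.

\begin{proof}
We first note that if $u_n\to u$ uniformly, with $u_n,u\in\D$ and $\E(u_n)\leq c$, then $\E(u)\leq c$. Indeed, by weak compactness and Mazur's lemma in the completion of $\D$, suitable convex combinations $v_n$ of $u_n,u_{n+1},\dots$ form an $\E$-Cauchy sequence. Sup-norm-closability gives $\E(v_n-u)\to0$.

Using this fact in place of weak compactness in $\Hs$, we obtain (A1) and (A2) with $m=0$ as in the preceding proof. The form $\Q$ of Theorem \ref{T:Gamma} is equivalent to $\E$ and hence sup-norm-closable. By (\ref{E:chain}) contractions of class $C^1$ do not increase $\Q$. The fact above, applied to $\Q$, extends this to all scalar normal contractions. Finally, (\ref{E:chain}) for $F(x)=x^2$ and polarization give $\Gamma(uh,v)=u\Gamma(h,v)+h\Gamma(u,v)$, which yields the formula for the Lagrangian.
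\end{proof}

We turn to Corollary \ref{C:Sobolev}. We use the following standard rules, see \cite[Chapter 2]{Gigli}. We have $|Du|=0$ a.e. on each level set of $u$, and $|DT_I(u)|=\mathbf{1}_{\{u\in I\}}|Du|$. For bounded $h$ and $v$ the Leibniz rule for the differential gives $\big||D(hv)|-|h||Dv|\big|\leq|v||Dh|$.

\begin{proof}
The existence of the form clearly implies the isomorphism. Conversely, give $W^{1,2}$ an equivalent Hilbert norm. Since $\sum_k|DT_k(u)|^2=|Du|^2$, condition (\ref{E:trunc}) holds. Let $\Gamma$ and $\Q$ be as in the proof of Theorem \ref{T:local}. For $u\in\D$ and $h\in\A$, Corollary \ref{C:nu} (ii) and the rules above give
\[\int_Kh^2d\Gamma(u)\asymp\lim_{n\to\omega}\sum_{I\in\mathcal{I}_n^0}\|hT_I(u)\|_{W^{1,2}}^2=\int_Xh^2|Du|^2dm.\]
By uniform approximation $h^2$ may be replaced by any nonnegative member of $\A$. So the functional $h\mapsto\int h\,d\Gamma(u)$ on $\A$ is bounded in the norm of $L_1(X,|Du|^2m)$, and it is represented by a density $\gamma(u)\in L_1(X,m)$. Since $\A$ contains all Lipschitz functions with bounded support, $\gamma(u)$ is unique and $\gamma(u)\asymp|Du|^2$ a.e. By uniqueness $\gamma$ is quadratic, and it extends to $W^{1,2}$ by continuity. As before, $2\Q(uh,u)-\Q(u^2,h)=2\int h\gamma(u)\,dm$ for $u,h\in\D$, so $2\gamma$ is the carr\'e du champ.
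\end{proof}

\section{Almost Markovian forms on tori}\label{S:tori}

In this section we show that a logarithmic perturbation of the Dirichlet integral is almost Markovian, whatever seminorm is used to define it.

Equip $\T^n$ with its Haar probability measure and write $e_\xi(y)=e^{i\langle\xi,y\rangle}$, $\xi\in\Z^n$. For $\Lambda\subset\Z^n$ let $\Pi_\Lambda$ be the orthogonal projection onto the functions with spectrum in $\Lambda$. By Weissler's theorem \cite{Weissler} the multiplier $3^{-k^2/2}$ is a contraction from $L_2(\T)$ into $L_4(\T)$. By Minkowski's inequality so is $3^{-|\xi|^2/2}$ on $\T^n$. Therefore
\begin{equation}\label{E:hyper}
\|f\|_4\leq3^{D/2}\|f\|_2\quad\text{if $f$ has spectrum in }\{|\xi|^2\leq D\}.
\end{equation}

Let $\|\cdot\|_\ast$ be an arbitrary seminorm on $\R^n$ and set $\ell(\xi):=\log^+\|\xi\|_\ast$. On $H^1(\T^n)$ consider the forms
\[\E^0(u):=\sum_\xi|\xi|^2|\hat u(\xi)|^2=\int|\nabla u|^2dy,\qquad\E^\ell(u):=\sum_\xi\ell(\xi)|\hat u(\xi)|^2.\]

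\begin{proposition}\label{P:log}
For any $r\geq1$ and $\varepsilon>0$ there is some $\alpha>0$, independent of $n$ and of the seminorm, such that $c_r(\E^0+\alpha\E^\ell)\leq1+\varepsilon$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1)$ with $\frac{1+\eta}{1-\eta}\leq1+\varepsilon$. Let $U\in H^1(\T^n)^k$ and $V=F(U)$, where $F:\R^k\to\R^l$ is a normal contraction and $\min(k,l)\leq r$. Then $V\in H^1(\T^n)^l$ and $\E^0(V)\leq\E^0(U)$. For $s>0$ define
\[\Lambda_s:=\{\ell(\xi)>s,\ |\xi|^2\leq\eta s/4\},\qquad\Sigma_s:=\{\ell(\xi)\leq(1-\eta)s,\ |\xi|^2\leq\eta s/4\},\]
and put $P:=\Pi_{\Sigma_s}U$. We claim that
\begin{equation}\label{E:leak}
\|\Pi_{\Lambda_s}F(P)\|_2^2\leq r\,e^{-\eta s}\,\E^0(U).
\end{equation}

To prove (\ref{E:leak}) we may mollify $F$ and assume it is smooth; the value $F(0)$ plays no role here. The Jacobian of $F$ has operator norm at most one and rank at most $r$, so its Hilbert--Schmidt norm is at most $\sqrt r$. By the Hahn--Banach theorem, for each $\xi\in\Lambda_s$ there is some $\theta_\xi\in\R^n$ with $\langle\theta_\xi,\xi\rangle=1$ and $|\langle\theta_\xi,\zeta\rangle|\leq\|\zeta\|_\ast/\|\xi\|_\ast$ for all $\zeta$. In particular
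\begin{equation}\label{E:theta}
|\langle\theta_\xi,\zeta\rangle|\leq e^{-\eta s},\qquad\xi\in\Lambda_s,\ \zeta\in\Sigma_s.
\end{equation}
Write $f=(f_a)_{a\leq l}:=\Pi_{\Lambda_s}F(P)$ and consider the complex vector fields
\[b_a:=-i\sum_{\xi\in\Lambda_s}\hat f_a(\xi)\,e_\xi\,\theta_\xi.\]
They satisfy $\diverg b_a=f_a$. Integrating by parts we get
\[\|f\|_2^2=\sum_a\int f_aF_a(P)\,dy=-\sum_{a,j}\int\partial_jF_a(P)\;b_a\cdot\nabla P_j\,dy\leq\sqrt r\Big(\sum_{a,j}\|b_a\cdot\nabla P_j\|_2^2\Big)^{1/2}.\]
Here
\[b_a\cdot\nabla P_j=\sum_{\xi\in\Lambda_s}\sum_{\zeta\in\Sigma_s\setminus\{0\}}\hat f_a(\xi)\hat P_j(\zeta)\langle\theta_\xi,\zeta\rangle\,e_{\xi+\zeta}.\]
For a trigonometric polynomial $g$ let $g^\sharp:=\sum_{\xi\neq0}|\hat g(\xi)|e_\xi$. By (\ref{E:theta}) the Fourier coefficients of $b_a\cdot\nabla P_j$ are dominated in modulus by those of $e^{-\eta s}f_a^\sharp P_j^\sharp$. Parseval's identity, H\"older's inequality and (\ref{E:hyper}) give
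\[\|b_a\cdot\nabla P_j\|_2\leq e^{-\eta s}\,3^{\eta s/4}\|f_a^\sharp\|_2\|P_j^\sharp\|_2\leq e^{-\eta s/2}\|f_a\|_2\,\E^0(u_j)^{1/2}.\]
Summing the squares over $a$ and $j$ proves (\ref{E:leak}).

Since $|V-F(P)|\leq|U-P|$ pointwise, we now have
\[\|\Pi_{\{\ell>s\}}V\|_2^2\leq\|\Pi_{\{|\xi|^2>\eta s/4\}}V\|_2^2+(1+\eta)\|U-P\|_2^2+\frac{2r}{\eta}e^{-\eta s}\E^0(U),\]
and by the definition of $P$,
\[\|U-P\|_2^2\leq\|\Pi_{\{\ell>(1-\eta)s\}}U\|_2^2+\|\Pi_{\{|\xi|^2>\eta s/4\}}U\|_2^2.\]
Integration over $s\in(0,\infty)$ yields
\[\E^\ell(V)\leq\frac{1+\eta}{1-\eta}\,\E^\ell(U)+M\E^0(U),\qquad M:=\frac{12}{\eta}+\frac{2r}{\eta^2}.\]
The proposition follows with $\alpha:=\varepsilon/M$.
\end{proof}

\section{A counterexample on the circle}\label{S:circle}

We now choose the seminorm by means of expander graphs and prove Theorem \ref{T:counter}.

There are a constant $\gamma\geq1$ and connected $3$-regular graphs on $\{1,\dots,n\}$, with $n$ arbitrarily large, such that
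\begin{equation}\label{E:expander}
\frac1{n^2}\sum_{a,b}|w_a-w_b|^2\leq\frac{\gamma}{3n}\sum_{a\sim b}|w_a-w_b|^2,\qquad w\in\mathbb{C}^n,
\end{equation}
see \cite{HLW}. The last sum runs over the $3n$ ordered pairs of neighbors. We fix $\gamma$ and refer to these graphs as \emph{expanders}.

\begin{lemma}\label{L:test}
Let $z_1,\dots,z_n$ be unimodular functions on a set, indexed by the vertices of an expander. Let $\E$ be a form with $c_\infty(\E)<+\infty$ whose domain contains the real and imaginary parts of all $z_a\bar z_b$. Then
\[\frac1{n^2}\sum_{a,b}\E(z_a\bar z_b)\leq\gamma\,c_\infty(\E)\max_{a\sim b}\E(z_a\bar z_b).\]
\end{lemma}

\begin{proof}
Put $U:=(\gamma/3n)^{1/2}(z_a\bar z_b)_{a\sim b}$ and $V:=n^{-1}(z_a\bar z_b)_{a,b}$. Then $|V|=1\leq|U|$. Given points $x,y$, let $w_a:=z_a(x)\overline{z_a(y)}$. Then $|(z_a\bar z_b)(x)-(z_a\bar z_b)(y)|=|w_a-w_b|$. So (\ref{E:expander}) implies (\ref{E:Kirszbraun}), and $V=F(U)$ for a normal contraction $F$.
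\end{proof}

The next proposition transfers the forms of Section \ref{S:tori} to the circle.

\begin{proposition}\label{P:block}
Let $r,R\geq1$ and $\varepsilon>0$. There are an expander on $\{1,\dots,n\}$, integers $\lambda_1,\dots,\lambda_n$, a constant $B$ and an even function $\varphi:\R\to[0,+\infty)$ such that:
\begin{enumerate}
\item[(i)] $\varphi(t)\leq B\min(1,t^2)$ for all $t\in\R$.
\item[(ii)] For any $N\geq1$ the form $\sum_k\varphi(k/N)|\hat u(k)|^2$ on $L_2(\T)$ has $c_r\leq1+\varepsilon$.
\item[(iii)] $\varphi(\lambda_a-\lambda_b)\leq3$ if $a\sim b$, and $n^{-2}\sum_{a,b}\varphi(\lambda_a-\lambda_b)\geq R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ be as in Proposition \ref{P:log}. In a $3$-regular graph with path metric $d$, the size of a ball is bounded in terms of its radius. So we can choose an expander so large that
\[\frac{\alpha}{n^2}\sum_{a,b}\log^+d(a,b)\geq4R.\]
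Define $\|\xi\|_\ast:=\max_c|\sum_a\xi_a\,d(a,c)|$. If $\xi^{ab}$ denotes the difference of the $a$-th and the $b$-th unit vector, then $\|\xi^{ab}\|_\ast=d(a,b)$. The form $\E:=\E^0+\alpha\E^\ell$ has the symbol $\sigma(\xi)=|\xi|^2+\alpha\ell(\xi)$, and $\sigma(\xi^{ab})=2+\alpha\log d(a,b)$ for $a\neq b$.

Let $\beta:=\max_{a,b}\sigma(\xi^{ab})$ and consider the bounded form
\[\E_\beta(u):=\inf_{v\in H^1(\T^n)}\big(\E(v)+\beta\|u-v\|_2^2\big)=\sum_\xi\frac{\beta\sigma(\xi)}{\beta+\sigma(\xi)}|\hat u(\xi)|^2\]
on $L_2(\T^n)$. If $V$ is the minimizer for a family $U$, then $F(V)$ is a competitor for $F(U)$, and $\|F(U)-F(V)\|_2\leq\|U-V\|_2$. Hence $c_r(\E_\beta)\leq1+\varepsilon$. By the choice of $\beta$ we have $\E_\beta(e_{\xi^{ab}})\leq2$ for $a\sim b$, while the average of $\E_\beta(e_{\xi^{ab}})$ over all pairs is at least $2R$.

Let $q$ be a large integer and $\lambda_a:=q^a$. Given $y\in\T^n$, choose $t_1,\dots,t_n\in[0,2\pi)$ successively such that $q^a\sum_{b\leq a}t_bq^{-b}=y_a$ modulo $2\pi$. Then $x:=\sum_bt_bq^{-b}$ satisfies $|e^{i\lambda_ax}-e^{iy_a}|\leq2\pi/(q-1)$ for all $a$. Partition $\T^n$ into cubes of side $2\pi/q$, and on each cube let $p$ be the number $x$ that belongs to its center. This defines a step function $p:\T^n\to\R$. As $q\to\infty$, the functions $e^{i(\lambda_a-\lambda_b)p}$ converge uniformly to $e_{\xi^{ab}}$. Set
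\[\varphi(t):=\E_\beta(e^{itp}).\]
This function is even, and (iii) holds for large $q$. Since $\E_\beta(u)\leq\beta\|u-c\|_2^2$ for all constants $c$, we have $\varphi(t)\leq\beta\min(1,t^2\|p\|_{\sup}^2)$, which is (i). Finally, $p$ takes finitely many values, and Parseval's identity in the variable $\tau$ gives
\[\sum_{k\in\Z}\varphi(k/N)|\hat u(k)|^2=\frac1{2\pi}\int_0^{2\pi}\E_\beta\big(u(\tau+p/N)\big)\,d\tau,\qquad u\in L_2(\T).\]
Applying $c_r(\E_\beta)\leq1+\varepsilon$ under the integral proves (ii).
\end{proof}

We deduce Corollary \ref{C:finite}.

\begin{proof}
In the preceding proof take $R>3\gamma C$. Let $Y$ be the range of $p$ and consider the form $u\mapsto\E_\beta(u\circ p)$ on $\R^Y$. It vanishes on constants and has $c_r\leq1+\varepsilon$. Lemma \ref{L:test} with $z_a(x)=e^{i\lambda_ax}$ shows that it has $c_\infty\geq R/(3\gamma)>C$. Since Dirichlet forms have $c_\infty\leq1$, the claim follows from Theorem \ref{T:complete}.
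\end{proof}

It remains to prove Theorem \ref{T:counter}.

\begin{proof}
Set $\psi_0(k):=\int_{1/2}^1|k|^{2s}ds$. For integers $k$ and $\frac12\leq s<1$ we have $(1-s)|k|^{2s}\leq\psi_0(k)\leq k^2$. Moreover, $\psi_0(k)=o(k^2)$ as $|k|\to\infty$. The form with symbol $\psi_0$ is a mixture of the Dirichlet forms of fractional Laplacians, so it has $c_\infty\leq1$.

For $j=1,2,\dots$ let $\varphi_j$, $B_j$ and $\lambda_a^j$ be given by Proposition \ref{P:block} with $r=R=j$ and $\varepsilon=1/j$. We choose numbers $\delta_j>0$ and integers $N_j\geq1$ by induction, and we write
\[w_j:=\delta_jN_j^2,\qquad S_j:=\{N_j(\lambda_a^j-\lambda_b^j):a,b\}.\]
At step $j$ first take $\delta_j$ so small that $\delta_jB_jk^2\leq2^{-j}$ for $k=1$ and for all $k\in S_1\cup\dots\cup S_{j-1}$. Then take $N_j$ so large that
\begin{equation}\label{E:weights}
w_j\geq2+\max_{k\in S_j}\psi_0(k)+\sum_{i<j}w_iB_i.
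\end{equation}
This is possible because $\psi_0(k)=o(k^2)$. Define
\[\psi(k):=\psi_0(k)+\sum_{j=1}^\infty w_j\,\varphi_j(k/N_j).\]
The $j$-th term is at most $\delta_jB_jk^2\leq2^{-j}k^2$. Hence $\psi_0(k)\leq\psi(k)\leq2k^2$, which gives (i).

Each term of the series is bounded in $k$. Omitting the terms with $j<J$ therefore leads to an equivalent translation invariant Hilbert norm on $\Hs$. If $J\geq\max(r,1/\varepsilon)$, its square is a sum of forms with $c_r\leq1+\varepsilon$, and $\Hs$ is the set where this sum is finite. This gives (ii).

Let $\E$ be the form on $\Hs$ with symbol $1+\psi$. For $k\in S_j$ the terms with index $i>j$ contribute at most $1$ to $\psi(k)$. By (\ref{E:weights}) therefore
\[w_j\,\varphi_j(k/N_j)\leq1+\psi(k)\leq w_j\big(\varphi_j(k/N_j)+1\big),\qquad k\in S_j.\]
Consider $z_a(x):=e^{iN_j\lambda_a^jx}$. Then $\E(z_a\bar z_b)\leq4w_j$ for $a\sim b$, while the average of $\E(z_a\bar z_b)$ over all pairs is at least $jw_j$. Lemma \ref{L:test} shows that $c_\infty(\E)\geq j/(4\gamma)$ for all $j$, so $c_\infty(\E)=+\infty$. If $m$ is a finite Borel measure of full support, then $\Hs\subset C(\T)$ is a Hilbert function space over $(\T,m)$. Now (iii) follows from Theorem \ref{T:complete}.
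\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} C.D. Aliprantis, O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{Allain} G. Allain, \emph{Sur la repr\'esentation des formes de Dirichlet}, Ann. Inst. Fourier 25 (1975), 1--10.

\bibitem{ARB} P. Alonso Ruiz, F. Baudoin, \emph{Dirichlet forms on metric measure spaces as Mosco limits of Korevaar--Schoen energies}, arXiv:2301.08273.

\bibitem{And75} L.-E. Andersson, \emph{On the representation of Dirichlet forms}, Ann. Inst. Fourier 25 (1975), 11--25.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{BPY} F. Baudoin, A. Pinamonti, M. Yang, \emph{Macroscopic Poincar\'e inequalities and weak-type characterizations of $p$-energy forms}, arXiv:2610.29789.

\bibitem{BD59} A. Beurling, J. Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad. Sci. USA 45 (1959), 208--215.

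\bibitem{BH91} N. Bouleau, F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, Berlin, 1991.

\bibitem{Cheeger} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{Dixmier} J. Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. Szeged 12 (1950), 213--227.

\bibitem{FOT94} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{Gerard} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991), 1761--1794.

\bibitem{Gigli} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

\bibitem{Hinz} M. Hinz, \emph{Sup-norm-closable bilinear forms and Lagrangians}, arXiv:1407.1301.

\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

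\bibitem{KS} N. Kajino, R. Shimizu, \emph{Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, arXiv:2404.13668.

\bibitem{KPR} N.J. Kalton, N.T. Peck, J.W. Roberts, \emph{An $F$-space Sampler}, Cambridge Univ. Press, 1984.

\bibitem{KuSt} T. Kumagai, K.-T. Sturm, \emph{Construction of diffusion processes on fractals, $d$-sets, and general metric measure spaces}, J. Math. Kyoto Univ. 45 (2005), 307--327.

\bibitem{KZ} S. Kusuoka, X.Y. Zhou, \emph{Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Related Fields 93 (1992), 169--196.

\bibitem{Kwapien} S. Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. 44 (1972), 583--595.

\bibitem{LP} J. Lindenstrauss, A. Pe{\l}czy\'nski, \emph{Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications}, Studia Math. 29 (1968), 275--326.

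\bibitem{LLR} N. Linial, E. London, Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica 15 (1995), 215--245.

\bibitem{Mazya} V.G. Maz'ya, \emph{Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{Mo95} G. Mokobodzki, \emph{Fermabilit\'e des formes de Dirichlet et in\'egalit\'e de type Poincar\'e}, Potential Anal. 4 (1995), 409--413.

\bibitem{Paulsen} V.I. Paulsen, \emph{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. 55 (1984), 1--17.

\bibitem{Pisier} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{Sasaya} K. Sasaya, \emph{Construction of $p$-energy measures associated with strongly local $p$-energy forms}, preprint, 2025.

\bibitem{Schmidt} M. Schmidt, \emph{Energy forms}, arXiv:1703.04883.

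\bibitem{Weissler} F.B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. 37 (1980), 218--234.

\end{thebibliography}

\end{document}
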